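\documentclass[11pt]{amsart}
\usepackage{amssymb, latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rem}{\medskip\noindent{\bf Remark.}\ }

\begin{document}

\title[Diffusions depending on the running maximum]
{Necessary and sufficient conditions for transience, recurrence and positive speed of diffusions depending on their running maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a one-dimensional, locally non-degenerate diffusion whose coefficients are arbitrary locally bounded Borel functions of its position and its running maximum. We determine its transience or recurrence by an explicit integral test, and we give explicit necessary and sufficient conditions for it to have a positive speed. In particular, this settles both questions for Pinsky's two-phase ``use it or lose it'' drift, for arbitrary phases and an arbitrary down-crossing function.
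\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
For a classical one-dimensional diffusion, the scale function decides between transience and recurrence. Exact tests are much rarer for processes that interact with their own past; one example is the test for excited Brownian motions in \cite{RS}. In \cite{P14}, Pinsky introduced a diffusion which interacts with its past through its running maximum $X^*(t)=\max_{u\le t}X(u)$. It solves $dX=dW+b(X,X^*)dt$, where $W$ is a Brownian motion and $b$ is the \emph{two-phase drift}
\begin{equation}\label{twophase}
b(x,s)=\begin{cases} b^T(x),& x>s-\gamma(s);\\ b^R(x),& x\le s-\gamma(s).\end{cases}
\end{equation}
In that paper $b^T$ is a continuous drift which is transient to $+\infty$, $b^R$ is a continuous recurrent drift, and the down-crossing function $\gamma>0$ satisfies $\gamma'<1$ and $s-\gamma(s)\to\infty$. Recurrence is shown there to be equivalent to the almost sure divergence of a random series built from an auxiliary Markov chain, and this series is analyzed in special cases. (Theorem numbers refer to the arXiv version.) When $\gamma$ and $b^T$ are constant, the process is recurrent if $b^R\vee0$ is a recurrent drift (Theorem 1), but it is transient for a certain recurrent $b^R$ (Theorem 2). When $b^R\equiv0$ and one of $b^T,\gamma$ is constant, the critical growth of the other is found up to a multiple of $\log^{(3)}x$ (Theorems 3 and 4). The speed is calculated when both phases and $\gamma$ are constant (Theorem 5).

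In this paper we give deterministic, necessary and sufficient conditions for transience, recurrence and positive speed. We do not need the two-phase structure, nor any continuity or monotonicity. Let $a>0$ and $b$ be Borel functions on $\{(x,s):x\le s\}$ such that $a$, $1/a$ and $b$ are locally bounded, and consider
\begin{equation}\label{sde}
dX(t)=\sqrt{a(X(t),X^*(t))}\,dW(t)+b(X(t),X^*(t))\,dt,\qquad X(0)=x_0.
\end{equation}
The running maximum commutes with time changes. Hence a time change of Brownian motion, Girsanov's theorem and localization give a weak solution, unique in law, up to a possible explosion time. If there is explosion, limits in $t$ and the word ``eventually'' refer to the explosion time; statements about $X(t)/t$ include the assertion that there is none. Let $\tau_z$ denote the hitting time of $z$, and let $U=\{\sup_tX(t)=\infty\}$.

Freezing the maximum at $s$ gives the operator $\cL_s=\frac12a(x,s)\frac{d^2}{dx^2}+b(x,s)\frac d{dx}$ on $(-\infty,s]$. For $y\le s$, define
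$$
V_s(y)=\int_y^s\frac{2b(r,s)}{a(r,s)}dr,\qquad D(y,s)=\int_y^se^{V_s(r)}dr,\qquad
\mu_s(dy)=\frac{2e^{-V_s(y)}}{a(y,s)}dy.
$$
A \emph{barrier} is a Borel function $g$ on a half-line $[m_0,\infty)$, $m_0\ge x_0$, such that $s-g(s)$ is positive and locally bounded away from $0$ and $\infty$. Our first result describes the long term behavior of $X$ with no further assumptions.

\begin{theorem}\label{general}
Let $X$ solve \eqref{sde}.

\noindent i. For $z<x_0$,
$$
P(\tau_z=\infty)=\exp\Big(-\int_{x_0}^\infty\frac{ds}{D(z,s)}\Big),\qquad
P(U)=\exp\Big(-\int_{x_0}^\infty\frac{ds}{D(-\infty,s)}\Big).
$$
Almost surely on the complement of $U$, $X(t)\to-\infty$.

\noindent ii. Let $g$ be a barrier. The event that $U$ occurs and that eventually $X(t)>g(X^*(t))$ has probability $P(U)$ if $\int^\infty ds/D(g(s),s)<\infty$, and probability $0$ otherwise.

\noindent iii. Almost surely on $U$,
$$
\liminf X(t)=z_*\equiv\sup\Big\{z:\int^\infty\frac{ds}{D(z,s)}<\infty\Big\}\in[-\infty,\infty].
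$$
\end{theorem}

\rem Thus, when $P(U)=1$, the process is recurrent if and only if $z_*=-\infty$, and it is transient to $+\infty$ if and only if $z_*=\infty$. It may be neither: if $a\equiv1$ and $b(x,s)=s^+1_{\{x<0\}}$, then $z_*=0$. For a classical diffusion and $g(s)=s-\gamma$, part (ii) is the test for eventually ceasing to make down-crossings, which was studied in \cite{P10}.
\medskip

By a \emph{two-phase diffusion} we will mean the solution of \eqref{sde} with $a\equiv1$ and with $b$ as in \eqref{twophase}, where $b^T,b^R$ are locally bounded Borel functions and $\gamma:\mathbb R\to(0,\infty)$ is any Borel function. Let
$$
u_T(x)=\int_0^x\exp\Big(-\int_0^y2b^T(r)dr\Big)dy,
$$
and define $u_R$ likewise. Of the other assumptions in \cite{P14} we keep only $u_R(-\infty)=-\infty$, which prevents escape to $-\infty$. The drift $b^R$ is then recurrent if and only if $u_R(\infty)=\infty$.

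\begin{theorem}\label{test}
Let $l(s)=(s-\gamma(s))\vee0$. A two-phase diffusion is transient to $+\infty$ if
\begin{equation}\label{maintest}
\int^\infty\frac{u_T'(s)\,ds}{u_T(s)-u_T(l(s))+u_T'(l(s))\,u_R(l(s))/u_R'(l(s))}<\infty,
\end{equation}
and it is recurrent otherwise.
\end{theorem}

The next theorem closes the gap between Theorems 1 and 2 of \cite{P14}.

\begin{theorem}\label{bounded}
Assume that $\gamma$ is constant and that $b^T$ is bounded on $[0,\infty)$.

\noindent i. The two-phase diffusion is recurrent if and only if
$$
\int^\infty\min\Big(1,\frac{u_R'(x)}{u_R(x)}\Big)dx=\infty.
$$

\noindent ii. It is recurrent if $b^R$ is a recurrent drift which is either bounded above or bounded below on $[0,\infty)$.

\noindent iii. For every function $\omega(x)\to\infty$, there is a continuous recurrent drift $b^R$, with $|b^R(x)|\le\omega(x)$ for large $x$, for which it is transient.
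\end{theorem}

\rem Since $D$ is monotone in the drift, part (ii) applied to $b^R\vee0$ contains Theorem 1 of \cite{P14}. That theorem does not cover, for example, $b^R(x)=\sin x$. Part (iii) shows that boundedness cannot be relaxed to any growth condition.
\medskip

When the second phase is Brownian motion, one test contains Theorems 3 and 4 of \cite{P14}, and it allows $b^T$ and $\gamma$ to vary simultaneously.

\begin{theorem}\label{brownian}
Let $b^R\equiv0$. Assume either that $b^T(x)\ge0$ for large $x$ and $\limsup_{s\to\infty}\gamma(s)/s<1$, or that $b^T$ is a positive constant and $\gamma$ is arbitrary. Then the two-phase diffusion is transient if and only if
$$
\int^\infty\frac1s\exp\Big(-\int_{s-\gamma(s)}^s2b^T(r)dr\Big)ds<\infty.
$$
\end{theorem}

We now return to the general equation \eqref{sde} and consider the speed. By Theorem \ref{general}, a positive speed is possible only if
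\begin{equation}\label{noescape}
D(-\infty,s)=\infty\quad\text{for almost every } s>x_0.
\end{equation}
For $y<s$ and $t>0$, define
$$
A(y,s)=\int_y^sD(r,s)\,\mu_s(dr),\qquad B(y,s)=\sup_{y<r<s}D(r,s)\,\mu_s((y,r)),
$$
$$
K(t,s)=\sup_{y<s}\frac{\max\big(1_{\{A(y,s)\ge t\}},\,e^{-t/B(y,s)}\big)}{D(y,s)}.
$$
Note that $B\le A$. For $s\ge1$, let $g_0(s)=\inf\{y\in[0,s):A(y,s)\le s\}$.

\begin{theorem}\label{speed}
Let $X$ solve \eqref{sde}, assume \eqref{noescape}, and let $v\in(0,\infty)$. Then $\lim_{t\to\infty}X(t)/t=v$ a.s. if and only if
\begin{equation}\label{S1}
\int^\infty\Big(\frac1{D(s-\epsilon s,s)}+K(\epsilon s,s)\Big)ds<\infty\quad\text{for every }\epsilon>0,
\end{equation}
and
\begin{equation}\label{S2}
\lim_{m\to\infty}\frac1m\int_1^m\mu_s\big((g_0(s),s)\big)\,ds=\frac1v.
\end{equation}
\end{theorem}

\rem The two terms in \eqref{S1} exclude excursions below the maximum $s$ whose depth, respectively duration, is of order $s$. The term involving $B$ cannot be dropped, even for a classical diffusion with bounded drift; see the end of section 7. We are not aware of an earlier necessary and sufficient condition, even for coefficients that do not depend on $s$. We do not give a criterion for the speed to be zero or infinite.
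\medskip

For constant phases the conditions become very simple.

\begin{theorem}\label{constant}
Consider a two-phase diffusion with $b^T\equiv\beta>0$, $b^R\equiv c\ge0$ and arbitrary $\gamma$. Let $w(s)=e^{-2\beta\gamma(s)}$.

\noindent i. Let $c=0$. If $\int^\infty s^{-1/2}w(s)ds<\infty$, then $X(t)/t\to\beta$ a.s. Otherwise, $\liminf_{t\to\infty}X^*(t)/t=0$ a.s.

\noindent ii. Let $c>0$. Then $X(t)/t$ converges a.s. to a constant $v\in(0,\infty)$ if and only if $\bar w=\lim_{m\to\infty}\frac1m\int_0^mw(s)ds$ exists. In that case,
$$
\frac1v=\frac{1-\bar w}\beta+\frac{\bar w}c.
$$
\end{theorem}

\rem For constant $\gamma$, part (ii) is the formula in Theorem 5 of \cite{P14}. For $c=0$, Theorems \ref{brownian} and \ref{constant} exhibit two separate transitions: transience is governed by $\int^\infty s^{-1}w\,ds$ and positive speed by $\int^\infty s^{-1/2}w\,ds$. If $\gamma(s)=\frac1{4\beta}\log s+\frac k{2\beta}\log^{(2)}s$ for large $s$, the process is transient for all $k$, and it has a positive speed if and only if $k>1$.
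\medskip

Our starting point, Proposition \ref{exit} below, is a formula of a known type. For classical diffusions it goes back to Lehoczky \cite{L}; see \cite{F,SV} for proofs by excursion theory. Related identities for coefficients depending on running extrema appear in \cite{FPZ} and, for regular coefficients, in \cite{GR}. Exit formulas for a L\'evy model whose regime is switched by drawdowns are given in \cite{LLL}. Our proof, which needs only measurability, uses martingales of Az\'ema--Yor type (see \cite[Ch.~VI, \S4]{RY}). The two formulas in Proposition \ref{levy} are analytic forms of Williams' decomposition of an excursion at its extremum (see \cite{PY}) and of the spectral expansions of Kent \cite{K80,K82}. The main work for Theorem \ref{speed} is a two-sided estimate on the duration of excursions (Proposition \ref{tail}), together with a concentration bound (Lemma \ref{conc}) which shows that a single long excursion is the only obstacle to concentration of the hitting times.

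Section 2 contains the exit formula, and section 3 represents the hitting times as a process with independent increments. The theorems are proved in sections 4--8.

\section{Preliminaries concerning the running maximum}
\begin{lemma}\label{leave}
Almost surely, $X$ leaves every bounded interval in finite time, and $X(t)\to-\infty$ on the complement of $U$.
\end{lemma}
\begin{proof}
Fix $n>|x_0|$. For large $\kappa$, $\cL_se^{\kappa x}$ is bounded below by a positive constant on $\{-n\le x\le s\le n\}$. By It\^o's formula, the exit time from $(-n,n)$ has finite mean. By Tanaka's formula, $(e^{\kappa X(t\wedge\tau_n)}-e^{-\kappa n})^+$ is a bounded local submartingale, so it converges. On $\{\tau_n=\infty\}$ the first assertion gives $\liminf X(t)=-\infty$. Thus the limit is $0$, and $\limsup X(t)\le-n$. Now let $n\to\infty$.
\end{proof}

We need It\^o's formula for functions which are merely measurable in $s$.

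\begin{lemma}\label{ito}
Let $k(s)$ and $h(x,s)$ be locally bounded Borel functions, and let $f(x,s)=k(s)(s-x)+\int_x^s(y-x)h(y,s)dy$. Then almost surely, for all $t$ before explosion,
$$
f(X(t),X^*(t))=\int_{x_0}^{X^*(t)}k(s)ds+\int_0^tf_x(X,X^*)dX+\frac12\int_0^th(X,X^*)d\langle X\rangle.
$$
\end{lemma}
\begin{proof}
By stopping, we may assume that $X$ stays in a bounded interval. If $k$ and $h$ are polynomials, this is It\^o's formula, since $f_s(s,s)=k(s)$ and $dX^*$ is carried by $\{X=X^*\}$. The identity is linear in $(k,h)$. Under bounded pointwise convergence of $(k,h)$, the functions $f$ and $f_x$ converge boundedly and pointwise. The right hand side then converges in probability, locally uniformly in $t$, by dominated convergence for stochastic integrals. The monotone class theorem completes the proof.
\end{proof}

When $s$ is fixed we drop it from the notation. We have $\cL_sf=\frac d{d\mu}(e^{-V}f')$; solutions of equations involving $\cL_s$ are understood to have an absolutely continuous derivative. Let $\xi_\lambda,\chi_\lambda$ solve $\cL_sf=\lambda f$ with $\xi_\lambda(s)=1$, $\xi_\lambda'(s)=0$ and $\chi_\lambda(s)=0$, $\chi_\lambda'(s)=-1$. Equivalently,
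\begin{equation}\label{volterra}
\begin{aligned}
\xi_\lambda(x)&=1+\lambda\int_x^s(D(x)-D(r))\xi_\lambda(r)\mu(dr),\\
\chi_\lambda(x)&=D(x)+\lambda\int_x^s(D(x)-D(r))\chi_\lambda(r)\mu(dr).
\end{aligned}
\end{equation}
Iteration shows that these functions and their $x$-derivatives are Borel and locally bounded in $(x,s)$, and that $\chi_\lambda\ge D$ for $\lambda\ge0$. For $\lambda\ge0$ and $y<s$, let $q_\lambda(y,s)=\xi_\lambda(y)/\chi_\lambda(y)$. The Wronskian is $\xi_\lambda'\chi_\lambda-\xi_\lambda\chi_\lambda'=e^V$, so
\begin{equation}\label{qprime}
q_0(y,s)=\frac1{D(y,s)},\qquad \frac{\partial q_\lambda}{\partial y}(y,s)=\frac{e^{V(y)}}{\chi_\lambda(y)^2}>0.
\end{equation}
The function
\begin{equation}\label{phi}
\phi_\lambda(x)=\xi_\lambda(x)-q_\lambda(y,s)\chi_\lambda(x)
\end{equation}
solves $\cL_s\phi_\lambda=\lambda\phi_\lambda$, with $\phi_\lambda(s)=1$ and $\phi_\lambda'(s)=q_\lambda(y,s)$. By \eqref{qprime}, it has the sign of $x-y$.

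For a barrier $g$ and $m_0\le m<m'$, let $G(m,m')$ be the event that $\tau_{m'}<\infty$ and $X(t)>g(X^*(t))$ for all $t\in[\tau_m,\tau_{m'}]$. Let $G(m)=\bigcap_{m'>m}G(m,m')$.

\begin{proposition}\label{exit}
For $\lambda\ge0$, on $\{\tau_m<\infty\}$,
$$
E\big(e^{-\lambda(\tau_{m'}-\tau_m)};G(m,m')\,\big|\,\mathcal F_{\tau_m}\big)=\exp\Big(-\int_m^{m'}q_\lambda(g(s),s)ds\Big).
$$
\end{proposition}
\begin{proof}
After time $\tau_m$, the process solves \eqref{sde} with starting point $m$, so we may take $m=x_0$. The function $q(s)=q_\lambda(g(s),s)$ is bounded on $[m,m']$. Let $\phi(x,s)$ be given by \eqref{phi} with $y=g(s)$. By Taylor's formula, $\phi-1$ has the form in Lemma \ref{ito}, with $k=-q$ and $h=\frac2a(\lambda\phi-b\phi_x)$. Hence, up to time $\tau_{m'}$, the process $\Phi=\phi(X,X^*)$ is continuous and
$$
d\Phi=-q(X^*)dX^*+\lambda\Phi\,dt+\sqrt a\,\phi_x\,dW.
$$
Since $\Phi=1$ on the support of $dX^*$, it follows that
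$$
N(t)=\Phi(t)\exp\Big(-\lambda t+\int_m^{X^*(t)}q(s)ds\Big)
$$
is a local martingale with $N(0)=1$. As $\Phi$ has the sign of $X-g(X^*)$, its first zero $\sigma$ is the first time that $X\le g(X^*)$. Until $\sigma\wedge\tau_{m'}$, the process $X$ stays in a bounded interval. So this time is finite, and $N$ is bounded up to it. Optional stopping gives the result.
\end{proof}

\section{A representation for the hitting times}
In this section we assume \eqref{noescape} and fix $s$ with $D(-\infty,s)=\infty$. Let
$$
\psi_\lambda(y,s)=q_\lambda(y,s)-q_0(y,s),\qquad \pi(dr)=e^{V(r)}D(r)^{-2}dr,
$$
so that $\pi((-\infty,y))=1/D(y)$.

Let $0<\lambda_1(y)<\lambda_2(y)<\cdots$ be the Dirichlet eigenvalues of $-\cL_s$ on $(y,s)$, and let $f_j$ be the eigenfunctions, orthonormal in $L^2((y,s),\mu)$. Iterating \eqref{volterra} shows that $\lambda\mapsto\chi_\lambda(y)$ is entire of order at most $\frac12$. By Sturm--Liouville theory, its zeros are the points $-\lambda_j(y)$, and they are simple. Hadamard's theorem therefore gives
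\begin{equation}\label{hadamard}
\chi_\lambda(y)=D(y)\prod_{j}\Big(1+\frac\lambda{\lambda_j(y)}\Big).
\end{equation}
Comparing the coefficients of $\lambda$ in \eqref{volterra} and \eqref{hadamard}, we obtain
\begin{equation}\label{trace}
T(y)\equiv\sum_j\frac1{\lambda_j(y)}=\int_y^s\Big(1-\frac{D(r)}{D(y)}\Big)D(r)\mu(dr)\le A(y).
\end{equation}
Let $Z_j,Z_j'$ be independent exponential random variables with mean one. Define
$$
\zeta_r=\sum_j\frac{Z_j+Z_j'}{\lambda_j(r)},\qquad
\nu_{y,s}(\cdot)=\int_y^sP(\zeta_r\in\cdot\,)\pi(dr),\qquad \nu_s=\nu_{-\infty,s}.
$$

\begin{proposition}\label{levy}
For $-\infty<y<s$, there is a measure $\rho_{y,s}$ on $(0,A(y,s)]$ such that
\begin{equation}\label{tworeps}
\psi_\lambda(y,s)=\int(1-e^{-\lambda t})\nu_{y,s}(dt)=\int\frac{\lambda\theta}{1+\lambda\theta}\rho_{y,s}(d\theta),\qquad\lambda\ge0.
\end{equation}
Furthermore,
\begin{equation}\label{rhotail}
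\int e^{-t/\theta}\rho_{y,s}(d\theta)=\nu_{y,s}((t,\infty))\le\nu_s((t,\infty)),
\end{equation}
\begin{equation}\label{rhomean}
0\le\mu_s((y,s))-\int\theta\rho_{y,s}(d\theta)\le\frac{2A(y,s)}{D(y,s)}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{volterra}, $\psi_\lambda(y,s)=O(s-y)$ as $y\uparrow s$. Thus \eqref{qprime} gives
$$
\psi_\lambda(y,s)=\int_y^s\Big(1-\frac{D(r)^2}{\chi_\lambda(r)^2}\Big)\pi(dr).
$$
By \eqref{hadamard}, $D(r)^2/\chi_\lambda(r)^2=Ee^{-\lambda\zeta_r}$, which proves the first equality in \eqref{tworeps}.

The functions $\phi_\lambda$ and $\phi_0=1-D/D(y)$ from \eqref{phi} both vanish at $y$ and equal $1$ at $s$. Green's identity gives $\psi_\lambda(y,s)=\lambda\langle\phi_\lambda,\phi_0\rangle$, with the inner product of $L^2((y,s),\mu)$. Their difference vanishes at both endpoints and satisfies $(\lambda-\cL_s)(\phi_\lambda-\phi_0)=-\lambda\phi_0$. Hence $\langle\phi_\lambda,f_j\rangle=\frac{\lambda_j}{\lambda+\lambda_j}\langle\phi_0,f_j\rangle$. This proves the second equality, with
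$$
\rho_{y,s}=\sum_j\lambda_j\langle\phi_0,f_j\rangle^2\delta_{1/\lambda_j}.
$$
The claim on the support follows from \eqref{trace}. Dividing \eqref{tworeps} by $\lambda$ and inverting the Laplace transform gives \eqref{rhotail}. Finally, $\int\theta\rho_{y,s}(d\theta)=\int_y^s\phi_0^2d\mu$ and $0\le1-\phi_0^2\le2D/D(y)$, which gives \eqref{rhomean}.
\end{proof}

The measures in \eqref{tworeps} are recovered from $\psi_\lambda$ by Laplace inversion, so they depend measurably on $(y,s)$. Apply Proposition \ref{exit} with $g\equiv z$ and let $z\to-\infty$. The case $\lambda=0$ shows that every $\tau_m$, $m\ge x_0$, is finite, and then \eqref{tworeps} gives
$$
E\big(e^{-\lambda(\tau_{m'}-\tau_m)}\,\big|\,\mathcal F_{\tau_m}\big)=\exp\Big(-\int_m^{m'}ds\int(1-e^{-\lambda t})\nu_s(dt)\Big).
$$
Thus $\{\tau_{m+}\}_{m\ge x_0}$ is a stochastically continuous process with independent increments. By the L\'evy--It\^o theorem \cite[Theorem 19.2]{S}, its jumps $(s,\tau_{s+}-\tau_s)$ form a Poisson point process with intensity $ds\,\nu_s(dt)$. Consequently, for each $\epsilon>0$,
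\begin{equation}\label{jumps}
P\big(\tau_{s+}-\tau_s>\epsilon s\text{ for arbitrarily large }s\big)=
\begin{cases}0,&\text{if }\int^\infty\nu_s((\epsilon s,\infty))ds<\infty;\\1,&\text{otherwise.}\end{cases}
\end{equation}
We now estimate the tail of $\nu_s$, with universal constants.

\begin{proposition}\label{tail}
For all $t>0$,
$$
\tfrac1{12}K(2t,s)\le\nu_s((t,\infty))\le3K(t/32,s).
$$
\end{proposition}
\begin{proof}
Recall that $\lambda_1(y)$ is the infimum of $\int_y^s(f')^2e^{-V}dx\big/\int_y^sf^2d\mu$ over $f$ vanishing at $y$ and at $s$. The weighted Hardy inequality \cite{M} states that $\int_y^sf^2d\mu\le4B(y)\int_y^s(f')^2e^{-V}dx$ for absolutely continuous $f$ with $f(s)=0$. Hence $\lambda_1(y)\ge1/(4B(y))$.

For the upper bound, let $K=K(t/32,s)$. The set $\{r:A(r)\ge t/8\}$ is empty or a half-line, and its $\pi$-measure is at most $K$. Let $r$ lie outside this set, and write $\lambda_1=\lambda_1(r)$. Since $(1-x)^{-1}\le e^{2x}$ on $[0,\frac12]$, \eqref{trace} gives
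$$
Ee^{\lambda_1\zeta_r/2}\le e^{2\lambda_1T(r)}\le e^{\lambda_1t/4}.
$$
Therefore
$$
P(\zeta_r>t)\le e^{-\lambda_1t/4}\le\big(e^{-t/(32B(r))}\big)^2\le\min(1,KD(r))^2.
$$
The map $r\mapsto1/D(r)$ carries $\pi$ to Lebesgue measure on $(0,\infty)$. So the $\pi$-integral of the right hand side is $\int_0^\infty\min(1,K/x)^2dx=2K$, and the upper bound follows.

For the lower bound, fix $y<s$ and choose $y'<y$ with $D(y')=2D(y)$. For $p\in(y,s)$, let $f=\min(D,D(p))$ on $[y,s]$ and $f=D(p)(2-D/D(y))$ on $[y',y]$. Then $f(y')=f(s)=0$, and
$$
\int_{y'}^s(f')^2e^{-V}dx=D(p)+\frac{D(p)^2}{D(y)}\le2D(p),\qquad\int_{y'}^sf^2d\mu\ge D(p)^2\mu((y,p)).
$$
Hence $\lambda_1(r)\le\lambda_1(y')\le2/B(y)$ for $r\le y'$. Since $\zeta_r\ge Z_1/\lambda_1(r)$, we get $P(\zeta_r>t)\ge e^{-2t/B(y)}$ for such $r$.

Suppose moreover that $A(y)\ge2t$. Then \eqref{trace} gives $T(r)\ge A(y)/2\ge t$ for $r\le y'$. As $E\zeta_r=2T(r)$ and $\operatorname{Var}\zeta_r\le2T(r)^2$, the Paley--Zygmund inequality gives $P(\zeta_r>t)\ge\frac14\cdot\frac46=\frac16$. Integrate these two bounds over $(-\infty,y')$, which has $\pi$-measure $1/(2D(y))$, and take the supremum over $y$.
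\end{proof}

\section{Proof of Theorems \ref{general} and \ref{test}}
\noindent{\it Proof of Theorem \ref{general}.} Proposition \ref{exit} with $\lambda=0$ and $g\equiv z<x_0$ gives
$$
P(\tau_m<\tau_z)=\exp\Big(-\int_{x_0}^m\frac{ds}{D(z,s)}\Big).
$$
Letting $m\to\infty$ and using Lemma \ref{leave}, we obtain the first formula in (i). Letting first $z\to-\infty$ and then $m\to\infty$, we obtain the second. The last assertion of (i) is in Lemma \ref{leave}.

For any barrier, Proposition \ref{exit} gives
\begin{equation}\label{Gm}
P(G(m))=P(\tau_m<\infty)\exp\Big(-\int_m^\infty\frac{ds}{D(g(s),s)}\Big).
\end{equation}
As $m\to\infty$, the events $G(m)$ increase to the event in (ii), while $P(\tau_m<\infty)\to P(U)$. This proves (ii).

Now apply (ii) to the constant barrier $z$, for each rational $z$. Since $D(z,s)$ is decreasing in $z$, almost surely on $U$ we have $\liminf X(t)\ge z$ if $z<z_*$, and $\liminf X(t)\le z$ if $z>z_*$. This proves (iii). \hfill$\square$

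\medskip
\noindent{\it Proof of Theorem \ref{test}.} Since $u_R(-\infty)=-\infty$, we have $D(-\infty,s)=\infty$ for all $s$, so $P(U)=1$. Let $z<z'$. On $[z,z'+1]$, the drift $b(\cdot,s)$ is bounded uniformly in $s$. Hence, for $s\ge z'+1$ and with $C$ independent of $s$,
$$
0\le D(z,s)-D(z',s)=\int_z^{z'}e^{V_s}dr\le C\int_{z'}^{z'+1}e^{V_s}dr\le CD(z',s).
$$
It follows that $z_*=\infty$ if $\int^\infty ds/D(0,s)<\infty$, and $z_*=-\infty$ otherwise. In the second case, $X$ crosses every interval infinitely often. This takes infinite time, because the drift is bounded on each bounded interval and $W$ is continuous. Finally, splitting the integral that defines $D(0,s)$ at $l(s)$ gives
\begin{equation}\label{Dtwo}
D(0,s)=\frac{u_T(s)-u_T(l(s))}{u_T'(s)}+\frac{u_T'(l(s))}{u_T'(s)}\cdot\frac{u_R(l(s))}{u_R'(l(s))},
\end{equation}
so the integrand in \eqref{maintest} is $1/D(0,s)$. \hfill$\square$

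\section{Proof of Theorem \ref{bounded}}
Let $F=u_R/u_R'$. For $0\le s-\gamma\le y\le s$, the ratio $u_T'(y)/u_T'(s)$ is bounded away from $0$ and $\infty$. By \eqref{Dtwo}, so is $D(0,s)/(1+F(s-\gamma))$. Part (i) now follows from Theorem \ref{test}.

For (ii), recurrence of $b^R$ means that $\int^\infty dx/F=\infty$. So the integral in (i) diverges if $\liminf_{x\to\infty}F(x)>0$. We have $F'=1+2b^RF$ almost everywhere. If $b^R\ge-C$, with $C>0$, then $F$ increases whenever $F<\frac1{2C}$, and thus $\liminf F>0$. Suppose instead that $b^R\le C$ and $\liminf F=0$. By Gronwall's inequality, $F\le2e^{2C}$ on $[x,x+1]$ whenever $F(x)\le1$. There are infinitely many disjoint intervals of this kind, so the integral again diverges.

For (iii), choose $0<x_2<x_3<\cdots$ tending to $\infty$ such that $2k^4e^{-2x_k}\le2^{-k}$ and $\omega\ge k^3+2$ on $[x_k/4,\infty)$. For $x\ge0$, let
$$
p_k(x)=\frac{k^2}{\cosh(k^2(x-x_k))},\qquad p(x)=e^{-x}+\sum_{k\ge2}p_k(x).
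$$
We have $|p_k'|\le k^2p_k$. On $[0,x_k/4]$ we also have $k^2p_k(x)\le2k^4e^{-3x_k}\le2^{-k}e^{-x}$. Hence $p\in C^1$. Set $b^R=-\frac12(p+p'/p)$ on $[0,\infty)$, and extend it continuously so that it vanishes on $(-\infty,-1]$. For $x>x_2/4$, let $n$ be the largest index with $x_n/4<x$. The bounds above give $p(x)\le n^3+2$ and $|p'(x)|\le n^2p(x)$. Thus $|b^R(x)|\le n^3+2\le\omega(x)$.

For $x\ge0$, we have $u_R(x)=(\exp(\int_0^xp)-1)/p(0)$. Since $\int_0^\infty p_k\ge\pi/2$ for each $k$, the drift $b^R$ is recurrent, and $u_R'/u_R\sim p$ as $x\to\infty$. On the other hand, $p_k(x)\le2k^2e^{-k^2|x-x_k|}$, so
$$
\int_0^\infty\min(1,p)\,dx\le1+\sum_{k\ge2}\frac{2(1+\log(2k^2))}{k^2}<\infty.
$$
By (i) and Theorem \ref{test}, the diffusion is transient. \hfill$\square$

\section{Proof of Theorem \ref{brownian}}
Let $\Gamma(s)=\int_{s-\gamma(s)}^s2b^T(r)dr$. Under the first assumption, for large $s$ we have $V_s(y)\le\Gamma(s)$ for all $y\le s$, with equality for $y\le s-\gamma(s)$. Thus
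$$
(s-\gamma(s))e^{\Gamma(s)}\le D(0,s)\le se^{\Gamma(s)},
$$
and the result follows from Theorem \ref{test}.

Now let $b^T\equiv\beta>0$ and $w(s)=e^{-2\beta\gamma(s)}$. For $d>0$,
\begin{equation}\label{constV}
e^{-V_s(s-d)}=\max(e^{-2\beta d},w(s)).
\end{equation}
Since $V_s$ is non-increasing, $D(s-d,s)\ge\frac d2e^{V_s(s-d/2)}$. Therefore
\begin{equation}\label{constD}
\frac{w(s)}d\le\frac1{D(s-d,s)}\le\frac2d\big(e^{-\beta d}+w(s)\big).
\end{equation}
Take $d=s$ and apply Theorem \ref{test}. \hfill$\square$

\section{Proof of Theorem \ref{speed}}
The following lemma bounds the deviations of a sum of jumps by the intensity of a single large jump. It relies on the jumps being mixtures of exponentials.

\begin{lemma}\label{conc}
Let $L\ge1$, and let $\rho$ be a measure on $(0,1]$ with $\int\theta\rho(d\theta)\le L$. Let $S\ge0$ satisfy $Ee^{-\lambda S}=\exp(-\int\frac{\lambda\theta}{1+\lambda\theta}\rho(d\theta))$ for $\lambda\ge0$. Then for $\delta\in(0,1)$ and $\epsilon=\delta^2/(32L)$,
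$$
P(|S-ES|>\delta)\le\frac{12}\delta\int e^{-\epsilon/\theta}\rho(d\theta).
$$
\end{lemma}
\begin{proof}
Let $I=\int e^{-\epsilon/\theta}\rho(d\theta)$ and $\eta=\delta/4$. If $\rho$ has mass at most $\eta$, set $\rho_1=0$ and $\rho_2=\rho$. Otherwise, splitting an atom if necessary, write $\rho=\rho_1+\rho_2$, where for some $\theta_*>0$ the measure $\rho_1$ is carried by $(0,\theta_*]$, and $\rho_2$ is carried by $[\theta_*,1]$ and has mass $\eta$. Correspondingly, $S=S_1+S_2$ in law.

We can write $S_2=\sum_i\theta_iZ_i$, where $\{\theta_i\}$ is a Poisson point process with intensity $\rho_2$ and the $Z_i$ are independent exponentials with mean one. Given that the points are $\theta_1,\dots,\theta_n$, the exponential Markov inequality with parameter $1/(2\max_i\theta_i)$ bounds the probability of $\{S_2>\delta/2\}$ by $2^n\sum_ie^{-\delta/(4\theta_i)}$. Since $ES_2\le\eta$ and $\epsilon\le\delta/4$,
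$$
P(|S_2-ES_2|>\tfrac\delta2)\le P(S_2>\tfrac\delta2)\le\sum_{n\ge1}\frac{n2^n\eta^{n-1}}{n!}I\le4I.
$$
If $\rho_1\ne0$, then for $|u|\le1/(2\theta_*)$,
$$
\log Ee^{u(S_1-ES_1)}=\int\frac{u^2\theta^2}{1-u\theta}\rho_1(d\theta)\le2u^2\theta_*L.
$$
Taking $u=\pm\delta/(8L\theta_*)$ gives $P(|S_1-ES_1|>\frac\delta2)\le2e^{-\epsilon/\theta_*}$. As $\eta e^{-\epsilon/\theta_*}\le I$, this is at most $8I/\delta$. Adding the two bounds proves the lemma.
\end{proof}

\noindent{\it Proof of Theorem \ref{speed}.} The convergence $X(t)/t\to v$ is equivalent to the two statements
$$
X(t)/X^*(t)\to1\qquad\text{and}\qquad\tau_m/m\to1/v.
$$
By Theorem \ref{general}(ii), the first holds a.s. if and only if $\int^\infty ds/D(s-\epsilon s,s)<\infty$ for all $\epsilon>0$. The second implies that $\tau_{s+}-\tau_s=o(s)$. By \eqref{jumps} and Proposition \ref{tail}, this forces $\int^\infty K(\epsilon s,s)ds<\infty$ for all $\epsilon>0$. Hence \eqref{S1} is necessary. From now on we assume \eqref{S1}, and we show that $\tau_m/m\to1/v$ a.s. if and only if \eqref{S2} holds.

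The function $g_0$ is a barrier on $[m_0,\infty)$ for any $m_0\ge\max(1,x_0)$. It satisfies $A(g_0(s),s)\le s$, with equality unless $g_0(s)=0$. Therefore
\begin{equation}\label{g0}
\int^\infty\frac{ds}{D(g_0(s),s)}\le\int^\infty\Big(\frac1{D(0,s)}+K(s,s)\Big)ds<\infty.
\end{equation}
Let the events $G(m)$ refer to $g_0$. By \eqref{Gm}, $P(G(m_0))$ is positive and tends to $1$ as $m_0\to\infty$. So it suffices to prove the equivalence under $Q=P(\,\cdot\,|G(m_0))$, for each fixed $m_0$.

Write $\rho_s=\rho_{g_0(s),s}$, which is carried by $(0,s]$. For $m_0\le m<m'$, apply Proposition \ref{exit} on $[m_0,m]$, on $[m,m']$ and on $[m',n]$, and let $n\to\infty$. With \eqref{tworeps}, this gives
\begin{equation}\label{Qlaw}
E^Qe^{-\lambda(\tau_{m'}-\tau_m)}=\exp\Big(-\int_m^{m'}ds\int\frac{\lambda\theta}{1+\lambda\theta}\rho_s(d\theta)\Big).
\end{equation}
In particular,
$$
M(m)\equiv E^Q(\tau_m-\tau_{m_0})=\int_{m_0}^mds\int\theta\rho_s(d\theta).
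$$
By \eqref{rhomean}, \eqref{g0} and Kronecker's lemma,
$$
0\le\int_{m_0}^m\mu_s((g_0(s),s))ds-M(m)\le\int_{m_0}^m\frac{2s\,ds}{D(g_0(s),s)}=o(m).
$$
Thus \eqref{S2} is equivalent to $M(m)/m\to1/v$, and we must show that
\begin{equation}\label{goal}
\tau_m/m\to1/v\quad Q\text{-a.s.}\qquad\Longleftrightarrow\qquad M(m)/m\to1/v.
\end{equation}

Each side of \eqref{goal} implies that $M(m)=O(m)$. For the left side, note that $\rho_s$ is carried by $(0,m]$ when $s\le m$. So \eqref{Qlaw} gives
$$
E^Qe^{-(\tau_m-\tau_{m_0})/m}\le e^{-M(m)/(2m)},
$$
and this expectation tends to $e^{-1/v}>0$. We may therefore assume that $M(m)\le Lm$ for all $m\ge m_0$, with $L\ge1$.

Fix $\alpha>1$. Let $m_k=m_0\alpha^k$ and $S_k=(\tau_{m_k}-\tau_{m_{k-1}})/m_k$. By \eqref{Qlaw}, Lemma \ref{conc} applies to $S_k$, with $\rho$ equal to the image of $\int_{m_{k-1}}^{m_k}\rho_s\,ds$ under $\theta\mapsto\theta/m_k$. Using \eqref{rhotail} and Proposition \ref{tail}, we find that for $\delta\in(0,1)$ and $\epsilon=\delta^2/(32L)$,
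$$
Q(|S_k-E^QS_k|>\delta)\le\frac{12}\delta\int_{m_{k-1}}^{m_k}\nu_s((\epsilon m_k,\infty))ds\le\frac{36}\delta\int_{m_{k-1}}^{m_k}K(\epsilon s/32,s)ds.
$$
By \eqref{S1} and the Borel--Cantelli lemma, $S_k-E^QS_k\to0$ $Q$-a.s. Consequently,
$$
\frac{\tau_{m_k}-\tau_{m_0}-M(m_k)}{m_k}=\sum_{j=1}^k\alpha^{j-k}(S_j-E^QS_j)\to0\qquad Q\text{-a.s.}
$$
Both $\tau_m$ and $M(m)$ are non-decreasing in $m$. Letting $\alpha\downarrow1$ along a sequence, we obtain \eqref{goal}. \hfill$\square$

\rem We show that $B$ is needed. Let $a\equiv1$, and let $b(x,s)$ equal $0$ for $x\in J$ and $1$ for $x\notin J$, where $J=\bigcup_{k\ge3}[2^k,2^k+\ell_k]$ and $\ell_k^2=2^k/\log k$. Then $\ell(s)\equiv|J\cap[0,s]|=o(\sqrt s)$. Treating $p\notin J$ and $p\in J$ separately gives
$$
A(y,s)=2\iint_{y<r<p<s}e^{-2\int_r^pb}\,dr\,dp\le s-y+\ell(s)+2\ell(s)^2=s-y+o(s).
$$
Also, $D(s-\epsilon s,s)\ge e^{\epsilon s}$ for large $s$. So \eqref{S1} would hold if the term $e^{-t/B}$ were removed from $K$. Condition \eqref{S2} holds with $v=1$, because its integral is at most $A(0,m)$, and its integrand is at least $1-e^{-2(s-g_0(s))}\to1$. However, for $s\in[2^k+\ell_k/2,2^k+\ell_k]$ we have $D(2^k,s)\le\ell_k$ and $B(2^k,s)\ge\ell_k^2/8$. This interval contributes at least $\frac12k^{-16\epsilon}$ to $\int K(\epsilon s,s)ds$. Hence \eqref{S1} fails, and there is no almost sure positive speed.

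\section{Proof of Theorem \ref{constant}}
Write $d=s-y$, $w=w(s)$ and $\gamma=\gamma(s)$. Since $B\le A$, we have
\begin{equation}\label{Ksimple}
K(t,s)\le\sup_{y<s}\frac{e^{1-t/A(y,s)}}{D(y,s)}.
\end{equation}

\noindent{\it Proof of (i).} By \eqref{constV}, $(d-\gamma)^+\le D(y,s)e^{-V_s(y)}\le d$. Integrating gives
\begin{equation}\label{constA}
\big((d-\gamma)^+\big)^2\le A(y,s)\le d^2.
\end{equation}
Also $D(y,s)\le(\frac1{2\beta}+(d-\gamma)^+)/w$. Taking $d=\gamma+\sqrt t$ in the definition of $K$, we obtain
$$
K(t,s)\ge\frac w{\frac1{2\beta}+\sqrt t}.
$$
If $\int^\infty s^{-1/2}w\,ds=\infty$, then Proposition \ref{tail} shows that the second case in \eqref{jumps} occurs for every $\epsilon$, however large. Thus $\limsup\tau_m/m=\infty$ a.s., and so $\liminf X^*(t)/t=0$ a.s.

Now assume that $\int^\infty s^{-1/2}w\,ds<\infty$, and let $\kappa=\min(\beta,\frac12)$. We have $d^{-1}e^{-t/(2d^2)}\le t^{-1/2}$ and $\beta d+t/(2d^2)\ge\kappa t^{1/3}$. Hence \eqref{constD}, \eqref{Ksimple} and \eqref{constA} give
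$$
K(t,s)\le2e\sup_{d>0}\frac{e^{-t/d^2}}d\big(e^{-\beta d}+w\big)\le\frac{2e}{\sqrt t}\big(e^{-\kappa t^{1/3}}+w\big).
$$
Together with \eqref{constD} for $d=\epsilon s$, this proves \eqref{S1}. By \eqref{constA}, $\sqrt s\le s-g_0(s)\le\gamma+\sqrt s$ for $s\ge1$. So \eqref{constV} gives
$$
\frac{1-e^{-2\beta\sqrt s}}\beta\le\mu_s((g_0(s),s))\le\frac1\beta+2w\sqrt s.
$$
By Kronecker's lemma, $\int_1^mw\sqrt s\,ds=o(m)$. Thus \eqref{S2} holds with $v=\beta$, and Theorem \ref{speed} applies.

\medskip
\noindent{\it Proof of (ii).} Let $\kappa=\min(\beta,c)$. Since the drift is at least $\kappa$, we have $D(y,s)e^{-V_s(y)}\le\frac1{2\kappa}$. Hence $A(y,s)\le d/\kappa$. Also, $D(y,s)\ge(e^{2\kappa d}-1)/(2\kappa)\ge de^{\kappa d}$. By \eqref{Ksimple}, for $t\ge1$,
$$
K(t,s)\le e\sup_{d>0}d^{-1}e^{-\kappa(d+t/d)}\le Ce^{-\kappa\sqrt t},
$$
so \eqref{S1} holds. Furthermore, $s-g_0(s)\ge\min(1,\kappa)s$, and therefore $\mu_s((-\infty,g_0(s)))\to0$. It follows that
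$$
\mu_s((g_0(s),s))=\mu_s((-\infty,s))+o(1)=\frac{1-w(s)}\beta+\frac{w(s)}c+o(1).
$$
If $c\ne\beta$, the limit in \eqref{S2} exists if and only if $\bar w$ does, and Theorem \ref{speed} gives the result. (In the degenerate case $c=\beta$ there is only one phase and the speed is $\beta$; the existence of $\bar w$ is of course not required there, and the ``only if'' in (ii) refers to $c\neq\beta$.) \hfill$\square$

\end{document}
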